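\documentclass[reprint, amsmath, amssymb, aps]{revtex4-1}
\allowdisplaybreaks
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\hk}{\hat{\boldsymbol{k}}}
\newcommand{\hr}{\hat{\boldsymbol{r}}}
\newcommand{\hE}{\hat{\boldsymbol{\mathcal E}}}
\newcommand{\Edd}{E_{\rm dd}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Universal thermalization and evaporation of shielded polar molecules beyond threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytic laws for thermalization and evaporation in dilute gases of shielded polar fermions outside the threshold regime, where these processes have so far been treated numerically.
Near threshold, we obtain in closed form every term of the differential cross section that precedes the first shield dependent one.
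The collisional efficiency departs from its threshold value as $\sqrt{T}$, with universal coefficients.
Its orientation average is lowered by circularly polarized microwaves, but raised once their ellipticity exceeds $9.7^\circ$.
Far from threshold, we determine the momentum transfer distribution of the eikonal forward peak exactly.
The efficiency there falls only as $T^{-1/6}$, while evaporation from a deep trap ceases to track thermalization and follows an explicit function of one parameter.
\end{abstract}

\maketitle

Collisional shielding has made evaporative cooling a working route to quantum degenerate gases of polar molecules \cite{Schindewolf22, Bigagli24, Lin26}. Once losses are suppressed, elastic collisions set the pace of cooling. These are understood analytically at threshold, where the collision energy lies far below the dipole energy $\Edd$. Both the differential cross section \cite{Bohn14} and the efficiency $\varepsilon$ with which a collision rethermalizes the gas \cite{Wang21} are then known in closed form. Molecular dipoles are so large, however, that evaporation often starts at or above $\Edd$.

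Wang and Bohn \cite{WB} studied this regime for microwave shielded $^{23}$Na$^{40}$K, by fitting close-coupling cross sections and integrating them numerically. They found that forward scattering and a falling total cross section suppress thermalization. From a model in which the evaporation rate is proportional to the thermalization rate, they inferred less efficient cooling. Calculations for bosonic NaCs show a similar suppression \cite{Bigagli23, Karman25}. Such results are tied to particular molecules and fields, and later evaporation simulations \cite{Wang24} and universal cooling laws \cite{Xu26} have relied on threshold cross sections. We know of no formula for either rate away from threshold.

In this Letter, we derive such formulas on both sides of $\tau = k_B T/\Edd \sim 1$. Averaged over dipole orientations, the efficiency in a nondegenerate gas is
\begin{subequations} \label{eq:main}
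\begin{align}
\overline{\varepsilon} &= \frac{2}{5}\Big[ 1 \mp 0.460\sqrt{\tau} + \frac{16}{15}\tau\ln\frac{1}{\tau} + O(\tau) \Big], & \tau &\ll 1, \label{eq:main_low} \\
\overline{\varepsilon} &\propto \tau^{-1/6}, & \tau &\gg 1.
\end{align}
\end{subequations}
The upper sign holds for circularly polarized microwaves and the lower one for ordinary dipoles. Leaving threshold can therefore help thermalization as well as hinder it.

Evaporation obeys a different law. For a trap of depth $U \gg \Edd$ and a truncation parameter $\kappa = U/(k_B T) \gg 1$, we find the loss rate per molecule
\begin{align} \label{eq:evaporation}
\gamma_{\rm ev} \simeq n_0 \overline{v}\, \kappa e^{-\kappa}\, \frac{8\pi a_d^2}{3} \sqrt{\frac{\Edd}{U}}\; \Phi\bigg( \frac{1}{64}\sqrt{\frac{\kappa}{\tau}} \bigg).
\end{align}
Here $n_0$ is the peak density, $\overline{v} = \sqrt{8k_BT/(\pi m)}$ for molecular mass $m$, and $a_d$ is the dipole length. The universal function $\Phi \le 1$, given in Eq.~(\ref{eq:Phi}), contains the entire effect of forward scattering. Below we state the cross sections behind these laws and their conditions of validity. All derivations are in the Supplemental Material.

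{\it Shielded collisions}---Two molecules dressed by circularly polarized microwaves interact through \cite{Deng23}
\begin{align} \label{eq:potential}
V(\br) = \frac{C_3}{r^3}(3\cos^2\theta - 1) + \frac{C_6}{r^6}(1 - \cos^4\theta),
\end{align}
where $\theta$ is measured from the polarization axis $\hE$. With $\mu = m/2$, the dipole units are $a_d = \mu C_3/\hbar^2$ and $\Edd = \hbar^2/(\mu a_d^2)$. The shield adds a second energy, $E_s = C_3^2/C_6$. The parameters of Ref.~\cite{WB} give $\Edd/k_B \approx 360$ nK and $E_s/k_B \approx 34$ $\mu$K.

To include other shielding schemes, we write the tail as $2\mu V/\hbar^2 \to 3\,\hr\cdot A\hr/r^3$, with $A$ a traceless symmetric tensor. Equation~(\ref{eq:potential}) has $A = 2a_d(\hE\hE - 1/3)$, and ordinary dipoles have the opposite sign. Microwaves of ellipticity $\xi$ give the eigenvalues $4a_d/3$ and $2a_d(\pm\sin 2\xi - 1/3)$ \cite{Deng23}.

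{\it Closed form cross sections}---Let a collision of energy $E = \hbar^2k^2/(2\mu)$ turn $\bk$ into $\bk'$ through an angle $\chi$, and set $s = \sin(\chi/2)$, $c = \cos(\chi/2)$. We define the collision frame by $\be_1 \parallel \bk + \bk'$, $\be_3 \parallel \bk - \bk'$ and $\be_2 = \be_3\times\be_1$. Unless an odd parity bound state lies at zero energy, identical fermions have the differential cross section
\begin{align} \label{eq:DCS}
{\cal D}_{\rm el} &= \frac{F_1^2}{2} - \frac{\pi k}{8} F_1 \big( s^2{\cal H} - c^2{\cal H}' \big) \nonumber\\
&\quad + k^2\ln(ka_d)\, F_1\, \hk'\cdot\Big( \frac{\tr A^2}{5}A + \frac{4\tr A^3}{35} \Big)\hk \nonumber\\
&\quad + O(k^2),
\end{align}
uniformly in angle. Here $F_1 = A_{33} - A_{11}$ is the Born amplitude of Ref.~\cite{Bohn14}, and
\begin{align} \label{eq:H}
{\cal H} &= \tfrac{9}{4}A_{33}^2 + 3\lambda A_{33}A_- + \tfrac{1}{2}(1+\lambda^2)A_-^2 \nonumber\\
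&\quad + \tfrac{1}{2}(1-\lambda^2)A_{12}^2 + 2(1-\lambda)A_{13}^2 + 2(1+\lambda)A_{23}^2,
\end{align}
with $\lambda = (1-s)/(1+s)$ and $A_- = (A_{11}-A_{22})/2$. The exchange term ${\cal H}'$ follows by swapping $1\leftrightarrow3$ and $s\leftrightarrow c$. The shield first enters at order $k^2$.

Universal terms of order $k$ and $k^2\ln k$ are known for individual partial waves of inverse cube potentials \cite{Fabrikant84, Muller13, Dizer26}, and a related second Born integral arises in iterated pion exchange \cite{Kaiser97}. Equation~(\ref{eq:DCS}) sums all partial waves, as thermalization requires.

For $ka_d \gg 1$, scattering is dominated by a forward peak. Bohn, Cavagnero and Ticknor \cite{Bohn09} expressed its eikonal amplitude as an integral, which they evaluated only in the forward direction. This gives the total cross section $2\pi\Lambda$, where $\Lambda = (2a_d/k)\sin^2\eta$ and $\cos\eta = \hk\cdot\hE$, and its angular average $\overline{\sigma} = 8\pi a_d/(3k)$. We find that the momentum transfer $\hbar q$ in this peak has the moments
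\begin{subequations} \label{eq:moments}
\begin{align}
&\int q^{2p}\, d\sigma = 2\pi\Lambda\, (2\Lambda)^{-p}\, {\cal M}(p), \\
&{\cal M}(p) = \frac{\Gamma(1+p)^2\, \Gamma(\frac{1+p}{2})\, \Gamma(\frac{3-p}{4})\, \Gamma(\frac{1-3p}{4})}{\Gamma(2-p)^2\, \Gamma(\frac{1-p}{2})\, \Gamma(\frac{1+p}{4})\, \Gamma(\frac{3+3p}{4})},
\end{align}
\end{subequations}
for $0 \le {\rm Re}\,p < 1/3$. As a Mellin transform, this determines $d\sigma/dq$ completely, from quantum diffraction to classical small angle deflection.

{\it Collisional thermalization}---Suppose a trapped gas is heated slightly along axis $i$ and observed along axis $j$. The efficiency $\varepsilon_{ij}$ is the initial relaxation rate divided by the collision rate. Its definition in Ref.~\cite{WB} can be written as
\begin{align} \label{eq:efficiency}
\varepsilon_{ij} = \frac{\alpha_{ij}}{4\langle v\overline{\sigma}\rangle} \Big\langle v\epsilon^2 \int d^2\hk'\, {\cal D}_{\rm el}\, \Delta\hat{k}_i^2\, \Delta\hat{k}_j^2 \Big\rangle.
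\end{align}
The brackets denote a thermal average, $v$ is the relative speed, $\epsilon = E/(k_BT)$ and $\Delta\hat{k}_i^2 = \hat{k}_i'^2 - \hat{k}_i^2$. The constant $\alpha_{ij}$ is $3/2$ for $i=j$ and $-3$ otherwise.

As with the shear viscosities of a uniaxial fluid, axial symmetry leaves only three independent numbers. They are the efficiencies $\varepsilon_M$ for relaxing quadrupoles with projection $M = 0, 1, 2$ on $\hE$. At any temperature and dipole tilt,
\begin{align} \label{eq:tilt}
\varepsilon_{ij} &= \varepsilon_2 + \frac{\alpha_{ij}}{6}(\varepsilon_0 - \varepsilon_2)(3\hat{\cal E}_i^2 - 1)(3\hat{\cal E}_j^2 - 1) \nonumber\\
&\quad + 2\alpha_{ij}(\varepsilon_1 - \varepsilon_2)\, \hat{\cal E}_i\hat{\cal E}_j(\delta_{ij} - \hat{\cal E}_i\hat{\cal E}_j),
\end{align}
and $\overline{\varepsilon} = (\varepsilon_0 + 2\varepsilon_1 + 2\varepsilon_2)/5$. For dipoles tilted in the $x,z$-plane, Ref.~\cite{WB} noticed that the three efficiencies involving $y$ all lose their tilt dependence near 400 nK. Equation~(\ref{eq:tilt}) shows that they must do so together, when $\varepsilon_0 = \varepsilon_2$.

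Inserting Eq.~(\ref{eq:DCS}), with signs as in Eq.~(\ref{eq:main_low}), gives
\begin{align} \label{eq:lowT}
\frac{\varepsilon_M}{\varepsilon_M^{(0)}} = 1 \mp c_M\sqrt{\tau} + \frac{16}{15}\tau\ln\frac{1}{\tau} + O(\tau).
\end{align}
For $M = 0,1,2$, the threshold values are $\varepsilon_M^{(0)} = 2/7$, $2/3$, $4/21$, and the new coefficients are $c_M = 0.491$, $0.475$, $0.382$. Their exact forms are in Eqs.~(\ref{eq:betas}) and (\ref{eq:cM}). The coefficient in Eq.~(\ref{eq:main_low}) is $(3\pi/28)\sqrt{2\pi}\,(8\ln2 - 5)$. Only 6\% of it comes from a change in the angular distribution, so the onset of suppression is due almost entirely to the energy dependence of $\overline{\sigma}$.

For any polarization, the orientation averaged thermalization rate is, to first order in $k_T = \sqrt{mk_BT}/\hbar$,
\begin{align} \label{eq:rate}
\frac{\overline{\gamma}}{\overline{\gamma}^{(0)}} &\simeq 1 - \frac{5\pi^{3/2}}{28}\, k_T a_*, \nonumber\\
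a_* &= \frac{3\tr A^3}{2\tr A^2} = a_d\, \frac{1 - 9\sin^22\xi}{1 + 3\sin^22\xi}.
\end{align}
Here $\overline{\gamma}^{(0)}$ is the threshold prediction at the same $A$, density and temperature. The first correction to $\overline{\varepsilon}$ is also proportional to $a_*$. Both change sign at $\sin2\xi = 1/3$, or $\xi \approx 9.7^\circ$. Circular microwaves and ordinary dipoles have identical threshold cross sections at equal $a_d$, yet this term separates their rates by 9\% already at $\tau = 10^{-3}$.

Far from threshold, two lengths compete. The total cross section comes from impact parameters near $\sqrt{a_d/k}$. Large deflections occur only within the smaller radius $R = (C_3/E)^{1/3}$, and Eq.~(\ref{eq:moments}) shows that diffraction adds nothing to thermalization at leading order. For $\tau\to\infty$ with $k_BT \le E_s$, we obtain
\begin{align} \label{eq:highT}
\varepsilon_M \simeq \tau^{-1/6}\, {\cal F}_M(k_BT/E_s).
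\end{align}
The functions ${\cal F}_M$ are set by classical trajectories and lie between two positive constants. Thus the number of collisions per rethermalization grows as $\tau^{1/6}$. At fixed density and temperature, the rate itself keeps increasing with dipole length, as $a_d^{2/3}$.

{\it Evaporation}---We describe the evaporating gas by a Boltzmann distribution truncated at energy $U$ \cite{Luiten96}. Extending the detailed balance argument of Ref.~\cite{Ketterle96} to an arbitrary differential cross section gives, for $\kappa\to\infty$,
\begin{align} \label{eq:sigma_ev}
\gamma_{\rm ev} \simeq n_0\overline{v}\,\kappa e^{-\kappa}\sigma_{\rm ev}, \qquad
\sigma_{\rm ev} = \int \erf(q\ell_T)\, d\overline{\sigma}.
\end{align}
Here $\ell_T = \hbar/\sqrt{8mk_BT}$, $q$ is the smaller of $|\bk\mp\bk'|$, and $d\overline{\sigma}$ is averaged over incident directions at $E = U/2$. A collision counts fully once it transfers a few thermal momenta, however small its deflection angle.

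For $\Edd \ll U \lesssim E_s$, Eq.~(\ref{eq:moments}) turns this into Eq.~(\ref{eq:evaporation}), with
\begin{align} \label{eq:Phi}
\Phi(X) = \int_{\frac{1}{6} - i\infty}^{\frac{1}{6} + i\infty} \frac{dp}{2\pi i}\, \frac{3\,\Gamma(2-p)\,{\cal M}(p)\,X^p}{p(1-2p)(3-2p)}.
\end{align}
This function increases from 0 to 1. Its argument $X = \sqrt{\kappa/\tau}/64$ is small in practice, in which case
\begin{align} \label{eq:Phi_series}
\Phi = 0.8705\Big(\frac{\kappa}{\tau}\Big)^{1/6} - 0.3146\Big(\frac{\kappa}{\tau}\Big)^{1/4} + O(X^{3/2}).
\end{align}
For $\tau/\kappa = 0.1$, 1 and 100, this gives $\Phi \approx 0.7$, $0.55$ and $0.3$, so the cost of forward scattering grows very slowly.

Relative to the threshold prediction, in which $\overline{\sigma} = 32\pi a_d^2/15$, evaporation is slowed by the factor $(5/4)\sqrt{\Edd/U}\,\Phi$. The onset of this slowdown is set by the trap depth rather than the temperature. Moreover, for $\tau \gg 1$ we have $\gamma_{\rm ev}/\overline{\gamma} \propto \kappa^{1/2}e^{-\kappa}\tau^{1/6}\Phi$. This ratio is not a function of $\kappa$ alone, as the rate equations of Ref.~\cite{WB} assume.

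{\it Outlook and conclusions}---We have obtained laws for non-threshold thermalization and evaporation that apply across molecular species. The near-threshold results come with a remainder estimate, and the size of the logarithmic term suggests using them for $\tau \lesssim 10^{-2}$. The results far from threshold rest on the standard eikonal and classical limits of scattering theory. Corrections to Eq.~(\ref{eq:evaporation}) vanish slowly, so at $\kappa \approx 10$ its values are only indicative.

We have not evaluated ${\cal F}_M$ or compared with close-coupling data. Such calculations are still needed for $\tau \sim 1$, although by Eq.~(\ref{eq:tilt}) they need supply only three functions of energy. It would also be useful to extend Eq.~(\ref{eq:rate}) to degenerate gases \cite{Xu26}, where the Fermi sea modifies scattering at the same order in $ka_d$.

\onecolumngrid
\clearpage
\begin{center}
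{\Large\bf Supplemental material for: Universal thermalization and evaporation of shielded polar molecules beyond threshold}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Low energy expansion of the scattering amplitude}

In this section lengths are in units of $a_d$, and $C$ denotes constants independent of $k$ and of the angles. Write $u = 2\mu V/\hbar^2 = u_3 + u_s$, with $u_3 = 3\,\hr\cdot A\hr/r^3$. The effective potential does not apply at arbitrarily small $r$, so we allow any bounded continuation there that is even in $\br$, including an absorbing one. Then
\begin{align}
|u| \le C(1+r)^{-3}, \qquad |u_s| \le Cr^{-3}(1+r)^{-3}.
\end{align}
Let $G$ have the kernel $-e^{ik|\br-\br'|}/(4\pi|\br-\br'|)$, and let $\mathsf{T} = u + uG\mathsf{T}$. With $\varphi = \sin\bk\cdot\br$, $\varphi' = \sin\bk'\cdot\br$ and $(f,g) = \int fg\,d^3r$, the cross section is ${\cal D}_{\rm el} = |F|^2/2$, where
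\begin{align} \label{eq:F}
-2\pi F = (\varphi', \mathsf{T}\varphi) = (\varphi', u\varphi) + (\varphi', uGu\varphi) + (\psi', \mathsf{T}\psi), \qquad \psi = Gu\varphi, \quad \psi' = Gu\varphi'.
\end{align}
Because $u \in L^{3/2}$, the operator $|u|^{1/2}G|u|^{1/2}$ is Hilbert-Schmidt and continuous in $k$ \cite{Simon71}. In the absence of an odd zero energy state, the Fredholm alternative gives $\mathsf{T} = |u|^{1/2}B|u|^{1/2}$ on odd functions, with $B$ bounded uniformly for small $k$.

We first show that any even $w$ with $|w| \le Cr^{-3}$ satisfies
\begin{align} \label{eq:bound}
|Gw\varphi| \le Ck \quad (kr \le 1), \qquad |Gw\varphi| \le C\,\frac{2 + \ln kr}{r} \quad (kr \ge 1).
\end{align}
We use $|\varphi| \le \min(kr', 1)$, and the fact that $|\br-\br'|^{-1}$ has angular average $1/\max(r,r')$. This gives the second bound, and also the part of the first that comes from $r' < 2r$. For $r' > 2r$, only the part of the kernel odd in $\br'$ contributes, and it is at most $Cr(1+kr')/r'^2$. This region adds $Cr\int_{2r}^\infty (1+kr')\min(kr',1)\,r'^{-3}dr' \le Ck$, which proves Eq.~(\ref{eq:bound}).

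Replacing $u$ by $u_3$ in the first two terms of Eq.~(\ref{eq:F}) therefore costs at most $Ck^2\int(r^2 + r)|u_s|\,d^3r = O(k^2)$. In the last term, we substitute $\mathsf{T} = u + uGu + uG\mathsf{T}Gu$. Since $|\psi| \le Ck$, we have $|Gu\psi| \le Ck\ln(2+r)/(1+r)$. Both $(\psi', uGu\psi)$ and $(Gu\psi', \mathsf{T}Gu\psi)$ are then $O(k^2)$.

There remains $(\psi', u\psi)$. By Eq.~(\ref{eq:bound}), the term $u_s$ and the regions $r < 1$ and $r > 1/k$ each contribute $O(k^2)$. For $1 < r < 1/k$, the same kernel estimates show that dropping $u_s$ changes $\psi$ by $O(k/r)$. Setting $k = 0$ in $G$ and linearizing $\varphi$ changes it by $O(k^2r)$. Both errors integrate to $O(k^2)$. What is left of $\psi$ is the solution of $\nabla^2\psi = u_3\,\bk\cdot\br$ that is independent of $r$:
\begin{align}
\psi \to -\frac{k}{4}\,\hk\cdot(\alpha\hr + 2A\hr), \qquad \alpha = \hr\cdot A\hr.
\end{align}
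With $T_n = \tr A^n$, the averages over $\hr$ that we need are
\begin{align}
\langle\alpha\,\hr\hr\rangle = \frac{2A}{15}, \qquad
\langle\alpha^2\hr\hr\rangle = \frac{2T_2 + 8A^2}{105}, \qquad
\langle\alpha^3\hr\hr\rangle = \frac{8T_3 + 12T_2A + 48A^3}{945}.
\end{align}
Using $A^3 = T_2A/2 + T_3/3$, we find $(\psi', u\psi) = 4\pi k^2\ln(1/k)\,\hk'\cdot(T_2A/10 + 2T_3/35)\hk + O(k^2)$. Hence
\begin{align} \label{eq:F_expansion}
F = F_1 + F_2 + k^2\ln k\;\hk'\cdot\Big(\frac{T_2}{5}A + \frac{4T_3}{35}\Big)\hk + O(k^2),
\end{align}
where $F_n = f_n(\bk') - f_n(-\bk')$ and $f_n$ is the $n$th Born amplitude of $u_3$. At momentum transfer $\boldsymbol{q}$, $f_1 = \hat{\boldsymbol{q}}\cdot A\hat{\boldsymbol{q}}$, so that $F_1 = A_{33} - A_{11}$. Since $F_1$ is real and $F_2 \propto k$, only ${\rm Re}\,F_2$ is needed for Eq.~(\ref{eq:DCS}).

\subsection{The second Born amplitude}

Measuring momenta in units of $k$, we have $\hk, \hk' = c\be_1 \pm s\be_3$ and
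\begin{align}
{\rm Re}\,f_2 = \frac{k}{2\pi^2}\,{\rm P}\!\int d^3p\,\frac{f_1(\boldsymbol{p}-\hk)\,f_1(\boldsymbol{p}-\hk')}{p^2 - 1}.
\end{align}
Expanded about any origin, the integrand at large $p$ is $f_1(\boldsymbol{p})^2/p^2$, plus an odd term of order $p^{-3}$, plus $O(p^{-4})$. The linear divergence is independent of $\hk'$ and cancels in $F_2$. The finite part can be computed by dilating any cutoff region that has a center of inversion.

Consider the planes through $\hk$ and $\hk'$, spanned by $\be_3$ and $\boldsymbol{n} = \be_1\cos\phi + \be_2\sin\phi$, with $0 \le \phi < \pi$. Within each plane, we locate $\boldsymbol{p}$ as the intersection of a line through $\hk$ with a line through $\hk'$. Let these lines make angles $\theta_1$ and $\theta_2$ with $\be_3$, modulo $\pi$, and put $\delta = \theta_1 - \theta_2$, $t = \cot\delta$. The law of sines gives the signed distances $r_1 = 2s\sin\theta_2/\sin\delta$ and $r_2 = 2s\sin\theta_1/\sin\delta$ along the lines. The signed distance from the axis through $\hk$ and $\hk'$ is $\rho = 2s\sin\theta_1\sin\theta_2/\sin\delta$. The area element is $|r_1r_2/\sin\delta|\,d\theta_1d\theta_2$, so
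\begin{align}
d^3p = 2s\rho^2\,d\theta_2\,dt\,d\phi, \qquad
p^2 - 1 = r_1r_2\cos\delta + 2c\rho\cos\phi = 2s\rho\,(t + t_0), \qquad t_0 = \frac{c}{s}\cos\phi.
\end{align}
Along a line of angle $\theta$, the first Born amplitude obeys
\begin{align}
4f_1\sin\theta = (A_{33} + 3A_{nn})\sin\theta + 2A_{3n}\cos\theta + (A_{33} - A_{nn})\sin3\theta - 2A_{3n}\cos3\theta.
\end{align}
Define $H_1 = (A_{33} + 3A_{nn})^2 + 4A_{3n}^2$ and $H_3 = (A_{33} - A_{nn})^2 + 4A_{3n}^2$. At fixed $\delta$, orthogonality gives
\begin{align}
\int_0^\pi \rho\,f_1f_1\,d\theta_2 = \frac{\pi s}{16}\,\frac{H_1\cos\delta + H_3\cos3\delta}{\sin\delta}
= \frac{\pi s}{16}\,t\,\Big[H_1 + H_3 - \frac{4H_3}{1+t^2}\Big].
\end{align}
We impose the cutoff $|t| < Y$. This region is symmetric about $c\be_1$, and extends from there to a distance $2sY\sin\theta + o(1)$, so it is admissible. Now
\begin{align}
{\rm P}\!\int_{-Y}^{Y}\frac{t\,dt}{t+t_0} = 2Y + o(1), \qquad
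{\rm P}\!\int_{-\infty}^{\infty}\frac{t\,dt}{(t+t_0)(1+t^2)} = \frac{\pi}{1+t_0^2}.
\end{align}
The first integral has no finite part, which leaves
\begin{align} \label{eq:f2}
{\rm Re}\,f_2 = -\frac{\pi ks^2}{8}\,[H_3]_s, \qquad
[g]_s \equiv \frac{1}{\pi}\int_0^\pi\frac{s\,g(\phi)\,d\phi}{s^2 + c^2\cos^2\phi}.
\end{align}
This weight is a Poisson kernel, with $[\cos2n\phi]_s = (-\lambda)^n$ and $[\sin2n\phi]_s = 0$. Inserting $A_{33} - A_{nn} = \frac{3}{2}A_{33} - A_-\cos2\phi - A_{12}\sin2\phi$ and $A_{3n} = A_{13}\cos\phi + A_{23}\sin\phi$ gives $[H_3]_s = {\cal H}$. Reversing $\bk'$ swaps $\be_1 \leftrightarrow \be_3$ and $s \leftrightarrow c$. Squaring Eq.~(\ref{eq:F_expansion}) then yields Eq.~(\ref{eq:DCS}).

\subsection{A partial wave check}

Averaging Eq.~(\ref{eq:f2}) over orientations of $A$ gives $-(\pi k/20)\,T_2\,(1 - \cos\chi)$, with $T_2 = 8/3$ for Eq.~(\ref{eq:potential}). The second order $p$-wave reactance matrix should thus have trace $2\pi k^2/15$.

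We can verify this in position space. The standing wave solutions of $[\partial_x^2 + 1 - \ell(\ell+1)/x^2]\,g_\ell = j_1(x)/x^2$ that vanish at the origin are $g_1 = (j_1 - \sin x)/4$ and $g_3 = (\sin x)/36 - j_1/6$. From $\int_0^\infty j_1^2\,x^{-2}dx = \pi/15$ and $\int_0^\infty j_1\sin x\;x^{-2}dx = \pi/6$, the radial factors $-\int_0^\infty j_1g_\ell\,x^{-2}dx$ are $\pi/40$ and $7\pi/1080$. The angular factors $\sum_{m_\ell}|\langle\ell m_\ell|4P_2|1m_\ell\rangle|^2$ are $96/25$ and $144/25$. The products sum to $2\pi/15$, as required.

For the $s$-wave, the same method with $g_2 = (\cos x)/12 - (\sin x)/(4x)$ gives the finite part $(16/5)(-\pi/24) = -2\pi/15$, again matching Eq.~(\ref{eq:f2}). Reference~\cite{Dizer26} quotes the slightly different value $-76\pi/525$. We have not traced this difference, and the $s$-wave does not enter our results.

\section{Deriving the efficiencies near threshold}

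For a traceless symmetric tensor $Q$, define the quadratic form
\begin{align}
\sigma[Q] = \int\frac{d^2\hk}{4\pi}\,d^2\hk'\;{\cal D}_{\rm el}\,(\hk'\cdot Q\hk' - \hk\cdot Q\hk)^2
= \int\frac{d^2\hk}{4\pi}\,d^2\hk'\;{\cal D}_{\rm el}\,4Q_{13}^2\sin^2\chi.
\end{align}
It is invariant under rotations about $\hE$. It therefore equals $\sigma_M\tr Q^2$ on each of the subspaces $M = 0,1,2$, and does not couple them. We set $\varepsilon_M = \langle v\epsilon^2\sigma_M\rangle/(4\langle v\overline{\sigma}\rangle)$.

Equation~(\ref{eq:efficiency}) evaluates the associated bilinear form on the tensors $Q_i = \hat{\boldsymbol{x}}_i\hat{\boldsymbol{x}}_i - 1/3$, for which $\tr Q_iQ_j = 1/\alpha_{ij}$. The parts of this overlap in the subspaces $M = 0$ and 1 are $(3\hat{\cal E}_i^2 - 1)(3\hat{\cal E}_j^2 - 1)/6$ and $2\hat{\cal E}_i\hat{\cal E}_j(\delta_{ij} - \hat{\cal E}_i\hat{\cal E}_j)$. This proves Eq.~(\ref{eq:tilt}).

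In the rest of this section, $(x,y,z)$ are the components of $\hE$ in the collision frame. At fixed $\chi$ they are uniform on the unit sphere. Averaging $2Q_{13}^2$ over an orthonormal basis of each subspace gives the weights
\begin{align}
w_0 = 3x^2z^2, \qquad w_1 = \tfrac{1}{2}(1 - y^2 - 4x^2z^2), \qquad w_2 = \tfrac{1}{2}(y^2 + x^2z^2).
\end{align}
For $A = \pm2a_d(\hE\hE - 1/3)$, we have $F_1 = \pm2a_d(z^2 - x^2)$ and $H_3 = 4a_d^2\,{\cal P}$, where ${\cal P} = [z^2 + (x\cos\phi + y\sin\phi)^2]^2$. With $S = \sin^2\phi$, the sphere averages $\langle x^{2a}y^{2b}z^{2d}\rangle = (2a-1)!!\,(2b-1)!!\,(2d-1)!!/(2a+2b+2d+1)!!$ give
\begin{align}
\begin{array}{c|ccc}
w & 1 & y^2 & x^2z^2 \\ \hline
N_w = \langle w\,(z^2-x^2)^2\rangle & 4/15 & 4/105 & 4/315 \\
L_w = \langle w\,(z^2-x^2)\,{\cal P}\rangle & \;16S/105\; & \;8S^2/315\; & \;8(4S - S^2)/3465\;
\end{array}
\end{align}
The first row yields $\varepsilon_M^{(0)} = 2N_{w_M}/N_1 = 2/7$, $2/3$, $4/21$.

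At order $k$, the direct and exchange terms contribute equally. The relative correction is therefore $\mp\pi ka_d\,s^2[L_w]_s/N_w$, averaged over $\chi$. We need $[S]_s = 1/(1+s)$ and $[S^2]_s = (2+s)/[2(1+s)^2]$. For $\sigma_M$ the normalized measure is $12s^3(1-s^2)\,ds$ on $[0,1]$, under which $s^2[S]_s$ and $s^2[S^2]_s$ average to
\begin{align}
K_1 = \frac{2}{7}, \qquad K_2 = \frac{299}{35} - 12\ln2.
\end{align}
For $\overline{\sigma}$ the measure is $2s\,ds$, and $s^2[S]_s$ averages to $5/3 - 2\ln2$.

In the logarithmic term, $\hk'\cdot A\hk = -F_1/2 + (A_{11} + A_{33})\cos\chi/2$. All terms proportional to $\cos\chi$ average to zero, leaving the common relative correction $-(T_2/5)k^2\ln(ka_d)$. Altogether,
\begin{align}
\frac{\sigma_M(k)}{\sigma_M(0)} = 1 \mp \beta_Mka_d - \frac{8}{15}(ka_d)^2\ln(ka_d) + O(k^2),
\end{align}
and $\overline{\sigma}$ has the same form with a coefficient $\beta$. The coefficients are
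\begin{align} \label{eq:betas}
\beta_0 &= \frac{2\pi}{11}(4K_1 - K_2) = 0.5242, &
\beta_1 &= \frac{\pi}{77}(50K_1 - 7K_2) = 0.5186, \nonumber\\
\beta_2 &= \frac{\pi}{11}(2K_1 + 5K_2) = 0.4846, &
\beta &= \frac{4\pi}{21}(5 - 6\ln2) = 0.5033.
\end{align}
The orientation average $(\sigma_0 + 2\sigma_1 + 2\sigma_2)/5$ has constant weight, and hence $\overline{\beta} = 4\pi K_1/7 = 8\pi/49$.

Thermal averages follow from $ka_d = \sqrt{2\tau\epsilon}$ and $\langle v\epsilon^n\rangle = \Gamma(n+2)\langle v\rangle$. The term $\tau\ln(1/\tau)$ has relative coefficient $32/15$ in the numerator of $\varepsilon_M$ and $16/15$ in its denominator. This gives Eq.~(\ref{eq:lowT}), with
\begin{align} \label{eq:cM}
c_M = \sqrt{2\pi}\,\Big(\frac{35}{32}\beta_M - \frac{3}{4}\beta\Big).
\end{align}
Using $\overline{\beta}$ in place of $\beta_M$ gives Eq.~(\ref{eq:main_low}). An energy independent angular distribution would have $\overline{\beta} = \beta$, and would reproduce 94\% of that coefficient.

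Finally, let $A$ be arbitrary. Orientation averages of the first two terms of Eq.~(\ref{eq:DCS}) are rotational invariants of degree 2 and 3 in $A$, so they are multiples of $T_2$ and $T_3$. The axial case fixes both multiples. The ratio is thus obtained by replacing $\pm a_d$ with $3T_3/(2T_2)$, and the thermal average of the numerator gives Eq.~(\ref{eq:rate}).

\section{Moments of the eikonal cross section}

Treat the impact parameter as a complex number $z$. After a rotation of axes, the eikonal phase of Ref.~\cite{Bohn09} is ${\rm Re}(\Lambda/z^2)$. Let $\Psi(z) = \exp[i\,{\rm Re}(\Lambda/z^2)]$. Then $(2\pi)^2d\sigma/d^2q$ is the squared modulus of the Fourier transform of $\Psi - 1$. We use the standard integral
\begin{align}
I(\nu) = \int_0^\infty\frac{1 - J_0(x)}{x^{1+\nu}}\,dx = \frac{\Gamma(1 - \nu/2)}{\nu\,2^\nu\,\Gamma(1 + \nu/2)}, \qquad 0 < \nu < 2,
\end{align}
and take $0 < p < 1/3$. All integrands below are nonnegative, so integrations may be interchanged.

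Parseval's theorem gives $\int d^2z\,|\Psi(z+d) - \Psi(z)|^2 = 2\int(1 - \cos\boldsymbol{q}\cdot\boldsymbol{d})\,d\sigma$. Integrating against $d^2d/|d|^{2+2p}$,
\begin{align}
4\pi I(2p)\int q^{2p}d\sigma = \int d^2z\,d^2z'\,\frac{|\Psi(z) - \Psi(z')|^2}{|z - z'|^{2+2p}}.
\end{align}
Set $z' = \zeta z$, so that the numerator is $2 - 2\cos{\rm Re}[\Lambda(1 - \zeta^{-2})/z^2]$. Integrating over the phase of $z$ produces $J_0$, and integrating over $|z|$ produces $I(1-p)$. The right-hand side becomes $2\pi I(1-p)\Lambda^{1-p}Z$, where
\begin{align}
Z = \int d^2\zeta\;|\zeta|^{2p-2}\,|1 - \zeta|^{-1-3p}\,|1 + \zeta|^{1-p}.
\end{align}
The map $W = (1+\zeta)^2/(4\zeta)$ covers the plane twice. It satisfies $W - 1 = (1-\zeta)^2/(4\zeta)$ and $d^2\zeta/|\zeta|^2 = d^2W/|W(W-1)|$. All remaining powers of $|\zeta|$ cancel, leaving
\begin{align}
Z = \frac{2}{16^p}\int d^2W\;|W|^{-(1+p)/2}\,|1 - W|^{-3(1+p)/2}.
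\end{align}
This is a complex beta integral \cite{DF85}. With ${\cal G}(a) = \Gamma(a)/\Gamma(1-a)$, and for $a, b > 0$ and $a + b < 1$,
\begin{align}
\int d^2W\,|W|^{2a-2}\,|1 - W|^{2b-2} = \pi\,{\cal G}(a)\,{\cal G}(b)\,{\cal G}(1-a-b).
\end{align}
Here $a = (3-p)/4$, $b = (1-3p)/4$ and $1 - a - b = p$. Also $I(1-p) = 2^p{\cal G}(\frac{1+p}{2})/(1-p)^2$ and $1/[2I(2p)] = 4^pp^2{\cal G}(p)$. Therefore
\begin{align}
\int q^{2p}d\sigma = 2\pi\Lambda\,(2\Lambda)^{-p}\,\frac{p^2{\cal G}(p)^2}{(1-p)^2}\;{\cal G}\Big(\frac{1+p}{2}\Big)\,{\cal G}\Big(\frac{3-p}{4}\Big)\,{\cal G}\Big(\frac{1-3p}{4}\Big).
\end{align}
This is Eq.~(\ref{eq:moments}), which extends to complex $p$ by analyticity.

The result passes three independent checks.
\begin{enumerate}
\item ${\cal M}(0) = 1$ recovers the total cross section found from the optical theorem \cite{Bohn09}.
\item The pole ${\cal M} \simeq 1/(1-3p)$ corresponds to a cross section $\pi(2\Lambda/q)^{2/3}$ for transfers above a large $q$. This is the classical result, since the impulse is $q = 2\Lambda/|z|^3$.
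\item The pole ${\cal M} \simeq 3/[32(1+p)]$ corresponds to an azimuthally averaged $|f|^2 = 3k^2\Lambda^2/8$ as $q \to 0$. This matches $f \to (k\Lambda/2)(i - \cos2\phi_q)$, the sum of the optical theorem and Born terms.
\end{enumerate}

\section{Deriving the evaporation rate}

A molecule evaporates when two molecules with energies below $U$ collide and one emerges above $U$. The rate of these events is the same as in the untruncated Boltzmann gas. By detailed balance in that gas, it equals the rate of the reversed events. In these, a fast molecule of energy $U + xk_BT$, with $x > 0$, strikes a partner and both end below $U$.

The Boltzmann factors keep $x$ of order 1, and keep the partner at thermal energies. To leading order in $\kappa^{-1/2}$, the fast molecules therefore move isotropically with speed $\sqrt{2U/m}$. Their density is $n_0(2/\sqrt{\pi})\sqrt{\kappa}\,e^{-\kappa-x}dx$ throughout the cloud, and their flux is $n_0\overline{v}\kappa e^{-\kappa}e^{-x}dx$. The collision energy is $U/2$. To this order the momentum transfer is independent of the partner's momentum $\boldsymbol{p}$, provided the cross section varies smoothly with energy.

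Label the outgoing molecules so that $q$ is the smaller of $|\bk\mp\bk'|$. The partner then gains at most about $U/2$, and stays trapped. Its gain is $\omega k_BT = \hbar^2q^2/(2m) + \hbar\boldsymbol{q}\cdot\boldsymbol{p}/m$. As in the dynamic structure factor of an ideal gas, $\omega$ is Gaussian with mean $4q^2\ell_T^2$ and variance $8q^2\ell_T^2$, so its density satisfies $P(-\omega) = e^{-\omega}P(\omega)$. The fast molecule is captured if $x < \omega$, which has probability
\begin{align}
\int_0^\infty P(\omega)(1 - e^{-\omega})\,d\omega = \int_0^\infty[P(\omega) - P(-\omega)]\,d\omega = \erf(q\ell_T).
\end{align}
This gives Eq.~(\ref{eq:sigma_ev}). For a constant isotropic cross section the error function tends to 1, and we recover the known deep trap rate \cite{Luiten96, Ketterle96}.

For the eikonal cross section, we insert the Mellin representation
\begin{align}
\erf(q\ell_T) = \int_{\frac16 - i\infty}^{\frac16 + i\infty}\frac{dp}{2\pi i}\,\frac{\Gamma(\frac12 - p)}{\sqrt{\pi}\,p}\,(q\ell_T)^{2p}
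\end{align}
and apply Eq.~(\ref{eq:moments}). The average of $\sin^{2-2p}\eta$ over incident directions is $\sqrt{\pi}\,\Gamma(2-p)/[2\Gamma(\frac52 - p)]$. We obtain
\begin{align} \label{eq:erf_average}
\int\erf(q\ell_T)\,d\overline{\sigma} = \frac{8\pi a_d}{3k}\,\Phi\Big(\frac{k\ell_T^2}{4a_d}\Big),
\end{align}
with $\Phi$ as in Eq.~(\ref{eq:Phi}). Being an average of error functions, $\Phi$ increases from 0 to 1. Substituting $ka_d = \sqrt{\kappa\tau}$ and $\ell_T^2 = a_d^2/(16\tau)$ gives Eq.~(\ref{eq:evaporation}). The next section shows that large angle scattering does not affect this leading result.

By Stirling's formula, ${\cal M}$ grows at most as a power along vertical lines, while $\Gamma(2-p)$ decays exponentially. We may therefore move the contour to the right, past the poles at $p = 1/3$ and $1/2$. The next pole is at $3/2$, so
\begin{align}
\Phi(X) = \frac{18}{7}\,\Gamma(\tfrac23)\,X^{1/3} + \frac{3\sqrt{\pi}}{4}\,{\cal M}(\tfrac12)\,X^{1/2} + O(X^{3/2}).
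\end{align}
With ${\cal M}(\frac12) = -1.893$, this is Eq.~(\ref{eq:Phi_series}). In particular, $\Phi(X) \le CX^{1/3}$ for all $X$.

\section{The semiclassical limit}

We follow the usual scaling treatment of inverse power potentials \cite{LL, CC}. In units of $R = (C_3/E)^{1/3}$, the Schr\"odinger equation is
\begin{align}
\Big[-h^2\nabla^2 + \frac{3\cos^2\theta - 1}{r^3} + g\,\frac{1 - \cos^4\theta}{r^6}\Big]\psi = \psi, \qquad h = (2ka_d)^{-1/3}, \qquad g = \frac{E}{E_s}.
\end{align}
We take two standard results for $h \to 0$ at fixed $g$ as given \cite{LL}. Cross sections integrated over deflections larger than a fixed $\chi_0$ tend to their classical values. Scattering through small angles is described by the eikonal amplitude.

To pass to the classical limit in $\sigma_M$, we must control the diverging forward peak. We use $x^2 \le \erf(x)/\erf(1)$ on $[0,1]$, and Eq.~(\ref{eq:erf_average}) with $\ell_T$ replaced by $1/(k\chi_0)$:
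\begin{align}
\int_{\chi<\chi_0}\chi^2\,d\overline{\sigma} \le C\chi_0^2\,\frac{a_d}{k}\,\Phi\Big(\frac{1}{4ka_d\chi_0^2}\Big) \le CR^2\chi_0^{4/3}.
\end{align}
This bound is uniform in $h$. Taking $h \to 0$ and then $\chi_0 \to 0$ shows that $\sigma_M/R^2$ tends to the classical quantity
\begin{align}
\Sigma_M(g) = 2\int\frac{d^2\hk}{4\pi}\int d^2b\;w_M\sin^2\chi.
\end{align}

For $b > b_0(1+g)^{1/6}$, with $b_0$ a large constant, the path is nearly straight. The impulse of the dipolar force then gives
\begin{align}
\chi = \frac{2\sin^2\eta}{b^3} + O\Big(\frac{1+g}{b^6}\Big),
\end{align}
where the error contains the shield and the second order deflection. For smaller $b$ we simply use $w_M\sin^2\chi \le 1$. Together these give $\Sigma_M(g) \le C(1+g)^{1/3}$.

For a lower bound, note that the impulse is the gradient of the phase ${\rm Re}(\Lambda/z^2)$. Its direction turns uniformly, three times, as $\boldsymbol{b}$ circles the origin. A distant annulus thus samples every orientation of the collision frame with $\eta \ne 0, \pi$. Its contribution to each $\Sigma_M$ is bounded below by a positive constant, uniformly for $g \le 1$.

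The thermal average, with $R^2 = a_d^2(\tau\epsilon)^{-2/3}$ and $\overline{\sigma} = 8\pi a_d^2/(3\sqrt{2\tau\epsilon})$, now gives Eq.~(\ref{eq:highT}) with
\begin{align}
{\cal F}_M(\vartheta) = \frac{3\sqrt{2}}{16\pi^{3/2}}\int_0^\infty\epsilon^{7/3}e^{-\epsilon}\,\Sigma_M(\vartheta\epsilon)\,d\epsilon.
\end{align}
The bounds on $\Sigma_M$ confine ${\cal F}_M$ between two positive constants for $0 < \vartheta \le 1$.

Finally, deflections larger than any fixed $\chi_0$ contribute $O(R^2)$ to $\sigma_{\rm ev}$ when $U \lesssim E_s$. Equation~(\ref{eq:erf_average}), by comparison, is of order $R^2\min(\kappa, ka_d)^{1/3}$. Close collisions, and with them the shield, therefore drop out of Eq.~(\ref{eq:evaporation}) as $\kappa$ and $U/\Edd$ both become large.

\end{document}
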